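\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obser}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{cla}{Claim}

\begin{document}

\title{Connected Matchings and the Ramsey Number of Tight Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $C_n^k$ denote the $k$-uniform tight cycle on $n$ vertices. We determine the Ramsey number $r(C_{n_1}^k,C_{n_2}^k)$ asymptotically for every $k\geq 2$ and all large $n_1,n_2$. In particular, $r(C_n^k,C_n^k)=(1+1/d+o(1))n$, where $d=\gcd(k,n)$. This proves a conjecture of Haxell, \L uczak, Peng, R\"odl, Ruci\'nski and Skokan (2009), which was known for $k\leq 3$ and, by a theorem of Pfenninger, for $n$ divisible by $k$. The upper bound also holds when the host hypergraph is only almost complete.
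\end{abstract}

\section{Introduction}

A \emph{$k$-graph} $H$ has a vertex set $V(H)$ and a family $E(H)$ of $k$-element subsets of $V(H)$, called edges. We write $e(H)$ for the number of edges, $\delta_1(H)$ for the minimum vertex degree, and $\nu(H)$ for the largest size of a \emph{matching}, that is, of a set of disjoint edges. The complete $k$-graph on $N$ vertices is $K_N^k$. For $n>k$, the \emph{tight cycle} $C_n^k$ has $n$ cyclically ordered vertices, and its edges are the sets of $k$ consecutive vertices. Two edges are \emph{adjacent} if they share $k-1$ vertices, and a \emph{tight component} is a maximal set of edges that is connected under this relation. A \emph{coloring} always assigns the colors $1$ and $2$ to the edges. The \emph{Ramsey number} $r(H_1,H_2)$ is the least $N$ such that every coloring of $K_N^k$ contains, for some $c\in\{1,2\}$, a copy of $H_c$ in color $c$.

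A matching of given size can be forced by the number of edges, by the minimum degree, or by a coloring. The first problem is the subject of the Erd\H{o}s Matching Conjecture \cite{Er65}, which Chi, Sun and Wang \cite{CSW} proved for every fixed $k$ and all large matchings. For the second, Huang and Zhao \cite{HZ} conjectured that an $n$-vertex $k$-graph with $\delta_1(H)>\binom{n-1}{k-1}-\binom{n-m}{k-1}$ has $\nu(H)\geq m$ whenever $m<n/k$. Guo, Lu and Jiang \cite{GLJ} confirmed this for large $n$ and $m\leq(\frac{1}{2(k-1)}-o(1))n$. Han, Lu, Wang and Yuan \cite{HLWY} have since found the sharp threshold for all $m$ when $n$ is large (see also \cite{GKLY}). For the third, Alon, Frankl and Lov\'asz \cite{AFL} showed that every coloring of $K_{(k+1)m-1}^k$ has a monochromatic matching of size $m$.

The cycle $C_n^k$ contains a matching of size $\lfloor n/k\rfloor$ inside a single tight component. Since the work of \L uczak \cite{Lu}, such \emph{connected matchings} have been the main tool for finding long cycles, and each of the three problems has a harder connected version. For the first two, see \cite{ABCM,LSV,LS,LWZZ}. This paper solves the third asymptotically for two colors.

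For graphs, the Ramsey numbers of cycles were determined by Rosta \cite{Ro} and by Faudree and Schelp \cite{FS}. Haxell, \L uczak, Peng, R\"odl, Ruci\'nski and Skokan \cite{HLPRRS} proved that $r(C_n^3,C_n^3)$ is $(4/3+o(1))n$ if $3\mid n$ and $(2+o(1))n$ otherwise. They proposed the following generalization.

\begin{conjecture}[Haxell et al., \cite{HLPRRS}]\label{conj}
For every $k\geq 2$, we have $r(C_n^k,C_n^k)=(1+1/d+o(1))n$, where $d=\gcd(k,n)$.
\end{conjecture}

Lo and Pfenninger \cite{LP} proved the conjecture for $k=4$ and $4\mid n$, and Pfenninger \cite{Pf} proved it for every $k$ when $k\mid n$. To our knowledge, it has remained open for all $k\geq 4$ when $k\nmid n$. In these cases a large connected matching is not enough, since its component may contain no cycle whose length has the right residue modulo $k$.

We prove Conjecture \ref{conj} and also treat two cycles of different lengths. A \emph{pattern} consists of integers $0\leq i<j\leq k$ and a map $c:\{i,\ldots,j\}\to\{1,2\}$ that takes different values on consecutive integers. It is \emph{admissible} for positive integers $d_1,d_2$ if $k\nmid m\,d_{c(m)}$ for all $m$ with $i<m<j$. Define
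\[
R_{d_1,d_2}(x_1,x_2)=\max\frac{(k-i)\,x_{c(i)}+j\,x_{c(j)}}{k},
\]
where the maximum is over the admissible patterns. Patterns with $j=i+1$ are always admissible, so $R_{d_1,d_2}(x_1,x_2)\geq\max\{x_1,x_2\}$ for $x_1,x_2>0$. Put $R(n_1,n_2)=R_{d_1,d_2}(n_1,n_2)$ with $d_c=\gcd(k,n_c)$.

\begin{obser}\label{lower}
For $n_1,n_2>k$, we have $r(C_{n_1}^k,C_{n_2}^k)\geq R(n_1,n_2)-1$.
\end{obser}

\pf Take an optimal pattern and disjoint sets $A,B$ with $|A|=\lceil jn_{c(j)}/k\rceil-1$ and $|B|=\lceil (k-i)n_{c(i)}/k\rceil-1$. Give a $k$-set $e\subseteq A\cup B$ the color $c(m)$, where $m$ is the element of $\{i,\ldots,j\}$ nearest to $|e\cap A|$. Along a monochromatic tight cycle, $m$ is constant. Suppose that such a cycle has length $n_{c(m)}$, and recall that each of its vertices lies in $k$ of its edges. If $m=j$, it has more than $|A|$ vertices in $A$. If $m=i$, it has more than $|B|$ vertices in $B$. Otherwise it has exactly $mn_{c(m)}/k$ vertices in $A$, which is not an integer. \qed

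Our main result says that this construction is asymptotically optimal.

\begin{theorem}\label{main}
For every $k\geq 2$ and $\varepsilon>0$, there exist $\eta>0$ and $n_0$ such that the following holds. Let $n_1,n_2\geq n_0$, and let $G$ be a $k$-graph on $N\geq(1+\varepsilon)R(n_1,n_2)$ vertices with $e(G)\geq(1-\eta)\binom Nk$. Then every coloring of $G$ contains, for some $c\in\{1,2\}$, a copy of $C_{n_c}^k$ in color $c$. Consequently,
\[
r(C_{n_1}^k,C_{n_2}^k)=(1+o(1))R(n_1,n_2)\qquad\mbox{as }\min\{n_1,n_2\}\to\infty .
\]
\end{theorem}

If $n_1=n_2=n$, a pattern is admissible exactly when no multiple of $k/d$ lies strictly between $i$ and $j$. The largest value of $j-i$ is then $k/d$, so $R(n,n)=(1+1/d)n$ and Conjecture \ref{conj} follows. As an example with different lengths, for $k=3$ we get
\[
R(n_1,n_2)=\begin{cases}
\max\{n_1+n_2/3,\ n_2+n_1/3\}, & 3\mid n_1,\ 3\mid n_2,\\
\max\{5n_1/3,\ n_2+n_1/3\}, & 3\mid n_1,\ 3\nmid n_2,\\
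\max\{5n_1/3,\ 5n_2/3,\ n_1+n_2\}, & 3\nmid n_1,\ 3\nmid n_2.
\end{cases}
\]
We do not obtain exact values, and our method does not cover three or more colors.

As in \cite{GLJ}, the proof has a fractional stage, based on minimum fractional vertex covers, and a rounding stage, based on random sampling. We write $\nu'(H)$ for the largest size of a fractional matching in $H$. In a colored $k$-graph, a \emph{component} means a tight component of one of the two color classes. An \emph{ordered edge} is an edge with a linear order on its vertices. Join two ordered edges of the same color if they differ in exactly one position, and call the connected parts of the resulting graph \emph{ordered components}. The edges underlying an ordered component form a whole component. For $d\mid k$, a component is \emph{$d$-cyclic} if one of its edges has an ordering $(x_1,\ldots,x_k)$ that lies in the same ordered component as $(x_{d+1},\ldots,x_k,x_1,\ldots,x_d)$.

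\begin{lemma}\label{frac}
For every $k\geq2$ and $\varepsilon>0$, the following holds for all sufficiently large $s$. Let $d_1,d_2$ be divisors of $k$, and let $\alpha_1,\alpha_2>0$ satisfy $R_{d_1,d_2}(\alpha_1,\alpha_2)\leq1-\varepsilon$. Then
\begin{itemize}
\item[$(*)$] every coloring of $K_s^k$ has, for some $c$, a $d_c$-cyclic component $C$ of color $c$ with $\nu'(C)\geq\alpha_cs/k$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{embed}
For every $k\geq2$, $\varepsilon>0$ and sufficiently large $s$, there exist $\eta>0$ and $n_0$ such that the following holds. Suppose that divisors $d_1,d_2$ of $k$ and reals $\alpha_1,\alpha_2\in[\varepsilon,1]$ satisfy $(*)$. Let $G$ be a colored $k$-graph on $N\geq n_0$ vertices with $e(G)\geq(1-\eta)\binom Nk$. Then there is a color $c$ that contains $C_n^k$ for every multiple $n$ of $d_c$ with $n_0\leq n\leq(\alpha_c-\varepsilon)N$.
\end{lemma}

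We prove Lemma \ref{frac} in Section 2 and Lemma \ref{embed} in Section 3. The main new ingredient is Lemma \ref{rigid}: a component that separates two monochromatic cliques either imposes no restriction on residues, or is exactly a layer $\{e:|e\cap A|=m\}$.

Several other ideas are borrowed. The tree structure of the components (Lemma \ref{tree}) is a form of the key observation of Pfenninger \cite{Pf}. Sankar \cite{Sa} used the permutation group of a tight component to study Tur\'an densities. Directing each vertex of a tree toward a large side is the usual argument for brambles \cite{ST}. Section 3 uses sampling and blow-ups in the spirit of Lang \cite{La}, together with dependent random choice \cite{FoS} and the reservoir method \cite{RRS}.

We write $[s]=\{1,\ldots,s\}$. For a set $e$ with $x\in e$ and $z\notin e$, let $e-x+z=(e\setminus\{x\})\cup\{z\}$. For a function $w$ on the vertices, let $w(S)=\sum_{v\in S}w(v)$.

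\section{Fractional Matching}

A \emph{fractional matching} of $H$ is a nonnegative weighting of the edges that puts total weight at most $1$ on each vertex. A \emph{fractional cover} is a function $w:V(H)\to[0,1]$ with $w(e)\geq1$ for every edge $e$. By linear programming duality, $\nu'(H)$ is the minimum of $w(V(H))$ over all fractional covers.

Throughout this section, we fix a coloring of $K_s^k$ on $V=[s]$. Let $J$ be the graph on the $k$-subsets of $V$ in which adjacent sets are joined. For any function $w$ and real $t$, the family $\{e:w(e)<t\}$ is connected in $J$ or empty. Indeed, every $k$-set can be turned into a fixed lightest $k$-set by exchanges that do not increase its weight. Let $\mathcal T$ be the graph whose vertices are the components, two being joined if they contain adjacent edges. Joined components have different colors.

\begin{lemma}\label{tree}
$\mathcal T$ is a tree.
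\end{lemma}

\pf Since $J$ is connected, so is $\mathcal T$. Let $C,C'$ be joined in $\mathcal T$, and mark the edges of $J$ between $C$ and $C'$. If a triangle of $J$ has a marked edge, then its third vertex lies in $C\cup C'$. Hence every triangle has zero or two marked edges.

We claim that every closed walk in $J$ has an even number of marked steps. Define the height of a $k$-set as the sum of its elements, and take a counterexample of least total height. Let $e$ be a highest term. Its two neighbors on the walk are $e-u+p$ and $e-v+q$, where $p<u$ and $q<v$. If $u=v$ or $p=q$, these neighbors are equal or adjacent, and we shorten the walk by omitting $e$. Otherwise we may assume $p<q$. Then $e-v+p$ is lower than $e$ and is adjacent to $e$ and to both neighbors, so we substitute it for $e$. Neither operation changes the parity of the number of marked steps, a contradiction.

A cycle of $\mathcal T$ through the edge $CC'$ would give a closed walk with exactly one marked step. So no such cycle exists. \qed

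The \emph{branches} of a component $C$ are the connected parts of $J-C$. By Lemma \ref{tree}, they correspond to the trees of $\mathcal T-C$, and so to the neighbors of $C$ in $\mathcal T$.

For a $k$-set $e$, let $\Gamma_e$ consist of the permutations $\pi$ of $e$ such that $(x_1,\ldots,x_k)$ and $(\pi x_1,\ldots,\pi x_k)$ lie in the same ordered component. This does not depend on the ordering $(x_1,\ldots,x_k)$ of $e$, so $\Gamma_e$ is a group. Call $u,v\in e$ \emph{equivalent} if $u=v$ or the transposition $(u\,v)$ lies in $\Gamma_e$. This is an equivalence relation, and we refer to its classes as the \emph{classes of $e$}.

\begin{obser}\label{group}
Let $e$ be an edge of a component $C$, and let $z\notin e$.
\begin{itemize}
\item[(i)] If $e-x+z\in C$, then replacing $x$ by $z$ turns the classes of $e$ into the classes of $e-x+z$.
\item[(ii)] If $e-u+z$ and $e-v+z$ lie in $C$, then $u$ and $v$ are equivalent in $e$.
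\item[(iii)] If $d\mid k$ and the size of every class of $e$ is divisible by $k/d$, then $C$ is $d$-cyclic.
\end{itemize}
\end{obser}

\pf For (i), replacing $x$ by $z$ keeps every ordering of $e$ in its ordered component. For (ii) with $u\neq v$, change the positions of $u$ and $v$ by the steps $(u,v)\to(z,v)\to(z,u)\to(v,u)$. For (iii), the group $\Gamma_e$ contains every permutation that preserves each class. So it contains some $\pi$ with $d$ cycles of length $k/d$, and we can order $e$ so that $\pi x_h=x_{h+d}$, with indices modulo $k$. \qed

We call $C$ \emph{full} if one of its edges, and hence each of them, has a single class. A full component is $d$-cyclic for every $d\mid k$.

Given a partition $(A,B)$ of $V$ with $|A|,|B|>k$, the \emph{layers} are the families $H_m=\{e:|e\cap A|=m\}$ for $0\leq m\leq k$. Each layer is connected in $J$. We write $H_{<m}$ and $H_{>m}$ for the unions of the layers below and above $H_m$.

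\begin{lemma}\label{layer}
Suppose that $0<m<k$ and that $H_m$ is a component.
\begin{itemize}
\item[(i)] If $d\mid k$ and $k\mid md$, then $H_m$ is $d$-cyclic.
\item[(ii)] $H_m$ has exactly two branches, $H_{<m}$ and $H_{>m}$.
\item[(iii)] The two neighbors of $H_m$ in $\mathcal T$ contain $H_{m-1}$ and $H_{m+1}$, respectively. A neighbor that is not full equals the layer it contains, and the index of that layer is not $0$ or $k$.
\end{itemize}
\end{lemma}

\pf If a layer lies in one component, then by Observation \ref{group}(ii) any two vertices of one of its edges that lie in the same part are equivalent. So (i) follows from Observation \ref{group}(iii). Part (ii) holds because $H_{<m}$ and $H_{>m}$ are connected and no edge of $J$ joins them.

Every edge of $H_{m+1}$ is adjacent to an edge of $H_m$, and so has the other color. Hence $H_{m+1}$ lies in one component $C$, which is a neighbor of $H_m$. If $m+1=k$, then $C$ is full. If $m+1<k$ and $C\neq H_{m+1}$, then $e-v+z\in C$ for some $e\in H_{m+1}$, $v\in e\cap B$ and $z\in A\setminus e$. For $u\in e\cap A$ we also have $e-u+z\in C$, so $u$ and $v$ are equivalent and $C$ is full. The argument for $H_{m-1}$ is symmetric. \qed

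By the product Ramsey theorem (see \cite{GRS}), there is $M_0=M_0(k)$ with the following property. Any two disjoint sets of $M_0$ vertices have subsets $P,Q$ of size $k+1$ such that the color of a $k$-set $e\subseteq P\cup Q$ depends only on $|e\cap P|$. By a \emph{clique} we mean a monochromatic copy of $K_{M_0+k}^k$. Every clique lies in one component, and this component is full by Observation \ref{group}(ii).

\begin{lemma}\label{rigid}
Suppose that two cliques lie in different branches of a component $C$. Then either $C$ is full, or $C=H_m$ for some $0<m<k$ and some partition $(A,B)$ of $V$ with $|A|,|B|>k$.
\end{lemma}

\pf Assume that $C$ is not full. The two cliques share fewer than $k$ vertices, so they contain disjoint sets $P$ and $Q$ as above. Let $T_m$ be the family of $k$-sets $e\subseteq P\cup Q$ with $|e\cap P|=m$. Each $T_m$ is monochromatic and connected, and $T_0,T_k$ lie in different branches.

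Suppose that $T_m\subseteq C$, so that $0<m<k$. By Observation \ref{group}(ii), the classes of any $e\in T_m$ are $e\cap P$ and $e\cap Q$. Moreover $T_{m+1}\not\subseteq C$, since otherwise Observation \ref{group}(ii) with $z\in P\setminus e$ would merge these classes. Thus no two consecutive families $T_m$ lie in $C$. It follows that there are an index $m$ and distinct branches $\mathcal B_1,\mathcal B_2$ with
\begin{equation}\label{cross}
T_m\subseteq C,\qquad T_{m+1}\subseteq\mathcal B_1,\qquad T_{m-1}\subseteq\mathcal B_2 .
\end{equation}

Say that $f\in C$ is \emph{split} by a partition $(A,B)$ of $V$ if $f$ has exactly the two classes $f\cap A$ and $f\cap B$, both $A\setminus f$ and $B\setminus f$ are nonempty, and for all $x\in f$ and $z\notin f$,
\[
f-x+z\in\begin{cases}
C, & \mbox{if $x,z$ lie in the same part},\\
\mathcal B_1, & \mbox{if $x\in B$ and $z\in A$},\\
\mathcal B_2, & \mbox{if $x\in A$ and $z\in B$}.
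\end{cases}
\]

\begin{cla}\label{split}
Let $f\in C$ have exactly two classes $f_1,f_2$. Suppose that $u\in f_1$, $v\in f_2$ and $p,q\notin f$ satisfy $f-v+p\in\mathcal B_1$ and $f-u+q\in\mathcal B_2$. Then the sets
\[
A=f_1\cup\{z\notin f:f-u+z\in C\},\qquad B=f_2\cup\{z\notin f:f-v+z\in C\}
\]
form a partition of $V$ that splits $f$.
\end{cla}

\pf Let $z\notin f$. The set $f-v+z$ is equal or adjacent to $f-v+p$, so it lies in $C\cup\mathcal B_1$. Similarly $f-u+z\in C\cup\mathcal B_2$. These two sets are adjacent, so at least one of them lies in $C$. By Observation \ref{group}(ii), they do not both lie in $C$. Hence exactly one of the following holds:
\begin{itemize}
\item[(a)] $f-u+z\in C$ and $f-v+z\in\mathcal B_1$;
\item[(b)] $f-u+z\in\mathcal B_2$ and $f-v+z\in C$.
\end{itemize}
So $(A,B)$ is a partition, with $p\in A$ and $q\in B$.

Let $x\in f_1$. The set $f-x+q$ is equal or adjacent to $f-u+q$. It does not lie in $C$, because $f-v+q\in C$ and $x$ is not equivalent to $v$. Thus $f-x+q\in\mathcal B_2$, and the alternative above also holds with $x$ in place of $u$. For each $z$ the same case occurs as before, since the case is determined by $f-v+z$. This gives the required location of $f-x+z$. The argument for $x\in f_2$ is symmetric. \qed

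By (\ref{cross}), Claim \ref{split} applies to any fixed $e\in T_m$, with $f_1=e\cap P$ and $f_2=e\cap Q$. It gives a partition $(A,B)$ that splits $e$, with $P\subseteq A$ and $Q\subseteq B$.

Now suppose that $(A,B)$ splits $f$, and let $f'=f-x+z$ with $x,z\in A$. Then $f'\in C$, and by Observation \ref{group}(i) its classes are $f'\cap A$ and $f'\cap B$. Choose $v\in f\cap B$ and $q\in B\setminus f$. We have
\[
f'-v+x=f-v+z\in\mathcal B_1,\qquad f'-z+q=f-x+q\in\mathcal B_2 .
\]
So Claim \ref{split} applies to $f'$ with $u=z$ and $p=x$. For $y\notin f'$, the set $f'-z+y$ equals $(f\setminus\{x\})\cup\{y\}$, which lies in $C$ exactly when $y\in A$. Hence $f'$ is split by the same partition $(A,B)$. The case $x,z\in B$ is symmetric.

Starting from $e$, these exchanges reach all of $H_m$. So $H_m\subseteq C$, and every other $k$-set adjacent to a member of $H_m$ lies in $\mathcal B_1\cup\mathcal B_2$. Therefore $C=H_m$. \qed

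The next lemma deals with two components that are joined in $\mathcal T$.

\begin{lemma}\label{two}
Let $\delta>0$ and let $s$ be sufficiently large in terms of $k$ and $\delta$. Let $w_1,w_2:V\to[0,1]$, and suppose that $\mu_c:=w_c(V)/s+2\delta<1/k$ for $c=1,2$. If no $k$-set $e$ satisfies both $w_1(e)<1$ and $w_2(e)<1$, then
\[
(a+1)\mu_c+(k-a)\mu_{c'}\geq1
\]
for some integer $0\leq a<k$ and some choice of $\{c,c'\}=\{1,2\}$.
\end{lemma}

\pf Round both functions up to multiples of $\delta$, which preserves the hypothesis on $k$-sets. Group the vertices by their pair of rounded values, and discard the groups with fewer than $k$ vertices. Only boundedly many vertices are discarded, so the average of the remaining pairs is coordinatewise at most $(\mu_1,\mu_2)$. Move this average down to the boundary of the convex hull of these pairs in the plane. We obtain two remaining pairs $(p_1,p_2)$ and $(q_1,q_2)$, possibly equal, and $\lambda\in[0,1]$ such that
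\[
\lambda p_c+(1-\lambda)q_c\leq\mu_c\qquad\mbox{for }c=1,2 .
\]

Let $g_c(t)=tp_c+(k-t)q_c$. For each integer $0\leq t\leq k$, some $k$-set has rounded weights $g_1(t)$ and $g_2(t)$, so one of these is at least $1$. On the other hand, $g_c(k\lambda)\leq k\mu_c<1$. Hence $a<k\lambda<a+1$ for an integer $0\leq a<k$. As $g_c$ is affine, it cannot be at least $1$ at both $a$ and $a+1$. So $g_c(a+1)\geq1$ and $g_{c'}(a)\geq1$ with $c\neq c'$. Since the weights are nonnegative and $a<k\lambda<a+1$,
\[
\mu_c\geq\frac{\lambda}{a+1}\,g_c(a+1)\geq\frac{\lambda}{a+1},\qquad
\mu_{c'}\geq\frac{1-\lambda}{k-a}\,g_{c'}(a)\geq\frac{1-\lambda}{k-a}.
\]
The lemma follows. \qed

\noindent\textbf{Proof of Lemma \ref{frac}.}
Call a component of color $c$ \emph{good} if it is $d_c$-cyclic. Suppose that some coloring violates $(*)$. Then each good component $C$, of color $c$, has a fractional cover $w_C:V\to[0,1]$ with
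\begin{equation}\label{small}
w_C(V)<\alpha_cs/k\leq(1-\varepsilon)s/k .
\end{equation}
At least $\varepsilon s$ vertices have $w_C(v)<1/k$. By Ramsey's theorem, the family $\mathcal L_C=\{e:w_C(e)<1\}$ therefore contains a clique. This family is connected and disjoint from $C$, so it lies in one branch of $C$.

Let $\mathcal T_0$ be the smallest subtree of $\mathcal T$ that includes every component containing a clique. Each vertex of $\mathcal T_0$ contains a clique or has cliques in two different branches. By Lemmas \ref{rigid} and \ref{layer}(ii), a vertex of $\mathcal T_0$ that is not good is a layer, and it has degree two in both $\mathcal T_0$ and $\mathcal T$. Suppressing these vertices gives a tree on the good vertices of $\mathcal T_0$.

Let each vertex $C$ of this tree point to its neighbor in the branch containing $\mathcal L_C$. That neighbor exists because $\mathcal L_C$ contains a clique. A tree has more vertices than edges, so two good components $C,C'$ point to each other.

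\medskip\noindent\emph{Case 1: $C$ and $C'$ are joined in $\mathcal T$.}
They have different colors, and $\mathcal L_C,\mathcal L_{C'}$ lie on opposite sides of the edge $CC'$. So these two families are disjoint. Apply Lemma \ref{two} to $w_C$ and $w_{C'}$ with $\delta=\varepsilon/(4k)$. Since every pattern with $(i,j)=(a,a+1)$ is admissible, (\ref{small}) gives
\[
1\leq R_{d_1,d_2}(\alpha_1,\alpha_2)+2(k+1)\delta<1,
\]
a contradiction.

\medskip\noindent\emph{Case 2: the path from $C$ to $C'$ in $\mathcal T$ has inner vertices.}
These are layers that are not good, and hence not full. By Lemma \ref{layer}(iii), they are consecutive layers $H_{i+1},\ldots,H_{j-1}$ of a single partition $(A,B)$. We may assume $H_i\subseteq C$ and $H_j\subseteq C'$. Let $c(m)$ be the color of $H_m$. These colors alternate, and by Lemma \ref{layer}(i) they form an admissible pattern.

The side of the edge $CH_{i+1}$ of $\mathcal T$ that contains $C$ is $H_{<i+1}$, and $\mathcal L_C$ lies on the other side. So $w_C$ covers both $H_0$ and $H_i$. Let $a$ and $b$ be the averages of $w_C$ over $A$ and $B$. Averaging over these two layers gives $kb\geq1$ and $ia+(k-i)b\geq1$. If $k|A|/s\leq i$, then $kw_C(V)/s$ is a convex combination of these two quantities, which contradicts (\ref{small}). Hence $|A|>i|B|/(k-i)$, and
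\[
w_C(V)=a|A|+b|B|\geq\frac{|B|}{k-i}\bigl(ia+(k-i)b\bigr)\geq\frac{|B|}{k-i}.
\]
By (\ref{small}), $|B|<(k-i)\alpha_{c(i)}s/k$. The same argument for $C'$ gives $|A|<j\alpha_{c(j)}s/k$. Adding these bounds yields $s<R_{d_1,d_2}(\alpha_1,\alpha_2)s$, a contradiction. \qed

\section{Long Tight Cycles}

We use the Chernoff and Hoeffding bounds \cite{Ho} and two standard lemmas. The first follows by applying Jensen's inequality once in each coordinate.

\begin{lemma}[Erd\H{o}s, \cite{Er64}]\label{box}
Let $\mathcal A\subseteq X_1\times\cdots\times X_t$ have density at least $\theta$. Choose $b$ elements from each $X_h$, uniformly and independently. With probability at least $\theta^{b^t}$, all $b^t$ resulting transversals lie in $\mathcal A$. In particular, if every $X_h$ is sufficiently large in terms of $\theta,b,t$, then $\mathcal A$ contains a product of $t$ sets of size $b$.
\end{lemma}

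The \emph{density} of $k$ disjoint vertex sets in a $k$-graph is the proportion of their transversals that are edges. The sets are \emph{$\sigma$-regular} if this density changes by at most $\sigma$ when each set is replaced by a subset containing at least a $\sigma$-fraction of it.

\begin{lemma}[Weak regularity lemma, see Chung \cite{Ch}]\label{reg}
For $k\geq2$ and $\sigma>0$, there exists $T$ such that every sufficiently large $k$-graph $F$ has a vertex partition $V_0,V_1,\ldots,V_t$ with $1/\sigma\leq t\leq T$, $|V_0|\leq\sigma|V(F)|$ and $|V_1|=\cdots=|V_t|$, in which all but at most $\sigma\binom tk$ of the $k$-sets of clusters from $V_1,\ldots,V_t$ are $\sigma$-regular.
\end{lemma}

Let $x,x'$ be ordered edges of the same color. An \emph{$(x,x')$-walk} is a vertex sequence $xz_1\cdots z_\ell x'$ in which any $k$ consecutive terms form an edge of that color. We call $z_1,\ldots,z_\ell$ its \emph{inner vertices}, and $\ell$ modulo $k$ its \emph{residue}. It is an \emph{$(x,x')$-path} if all its terms are distinct.

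\begin{obser}\label{walk}
There is $L=L(k,s)$ with the following property. Suppose that an ordered component $D$ of a colored $K_s^k$ contains an ordered edge $y$ and its rotation by $d$ places. Then for all $x,x'\in D$ and every multiple $r$ of $d$, there is an $(x,x')$-walk of residue $r$ with at most $L$ inner vertices.
\end{obser}

\pf If two ordered edges of $D$ differ in at most one position, then their concatenation is a walk. So any two members of $D$ are joined by a walk of residue $0$. Walk from $x$ to $y$, append the first $d$ vertices of $y$, and return from the rotation of $y$ to $y$. This adds $d$ to the residue. Repeat as often as needed, and then walk to $x'$. There are only finitely many cases to consider for given $k$ and $s$, so the lengths are bounded. \qed

\noindent\textbf{Proof of Lemma \ref{embed}.}
Let $\varepsilon_1=\varepsilon/(10k)$, and let $s$ be so large that
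\begin{equation}\label{s}
\varepsilon_1s>2k^2\qquad\mbox{and}\qquad\exp\bigl(-\varepsilon_1^2(s-k)/(2k^2)\bigr)<s^{-k}/8 .
\end{equation}
Take $L$ from Observation \ref{walk}, and put
\[
\eta=s^{-k}/8,\qquad\delta=s^{-2k}/8,\qquad\xi=s^{-3k}/8,\qquad\zeta=\xi^2s^{-k}/8 .
\]
All further constants depend only on $k,\varepsilon,s$, and $n_0$ is chosen last. Write $V=V(G)$ and $X=V^k$.

For each coloring $\chi$ of $K_s^k$, fix a component as in $(*)$, say of color $c$. Fix also an ordered component $D(\chi)$ over it that contains an ordered edge and its rotation by $d_c$ places.

Choose $v=(v_1,\ldots,v_s)\in V^s$ uniformly at random. For $I=(h_1,\ldots,h_k)$, write $v_I=(v_{h_1},\ldots,v_{h_k})$. Call $v$ \emph{complete} if its entries are distinct and any $k$ of them form an edge of $G$. This happens with probability at least $3/4$. A complete $v$ induces a coloring $\chi$ of $K_s^k$, and we write $D(v)=D(\chi)$.

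Let $\gamma>0$ be a small constant. Two disjoint ordered edges $x,x'$ of $G$ of the same color $c$ are \emph{linked} if the following holds for every multiple $r$ of $d_c$ and every set $W$ of at most $\gamma N$ vertices. There are an $(x,x')$-path and an $(x',x)$-path of residue $r$, each with at most $L$ inner vertices, none of them in $W$. This defines a graph on $X$, and we write $\Lambda(x)$ for the neighborhood of $x$ in it.

\begin{cla}\label{linked}
If $\gamma$ is sufficiently small, then with probability at least $5/8$ the sample $v$ is complete and $v_I,v_{I'}$ are linked for all disjoint $I,I'\in D(v)$.
\end{cla}

\pf Suppose not. Then there are a coloring $\chi$, disjoint $I,I'\in D(\chi)$, a residue $r$ as above, and a set $\mathcal A\subseteq V^s$ of density at least $\theta=\bigl(8k\,s^{2k}2^{\binom sk}\bigr)^{-1}$ with the following property. Every $v\in\mathcal A$ is complete and induces $\chi$, and some set $W(v_I,v_{I'})$ of at most $\gamma N$ vertices contains an inner vertex of every $(v_I,v_{I'})$-path of residue $r$ with at most $L$ inner vertices. We fix one such set for each pair that occurs, and put $W(x,x')=\emptyset$ for all other pairs.

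By Observation \ref{walk}, the coloring $\chi$ has an $(I,I')$-walk of residue $r$ with inner vertices $z_1,\ldots,z_\ell$, where $\ell\leq L$. Choose independent uniform vertices $u_{h,t}\in V$ for $h\in[s]$ and $0\leq t\leq L$. Let $x=(u_{h,0})_{h\in I}$ and $x'=(u_{h,0})_{h\in I'}$. By Lemma \ref{box}, with probability at least $\theta^{(L+1)^s}-O(1/N)$ the chosen vertices are distinct and all transversals lie in $\mathcal A$. In that event,
\[
x\,u_{z_1,1}\cdots u_{z_\ell,\ell}\,x'
\]
is an $(x,x')$-path of residue $r$, so one of its inner vertices lies in $W(x,x')$. These inner vertices are independent of $x$ and $x'$, so this has probability at most $L\gamma$. We get a contradiction when $L\gamma<\theta^{(L+1)^s}/2$. \qed

Fix such a $\gamma$. Call a pair $(x,x')\in X^2$ \emph{thick} if $|\Lambda(x)\cap\Lambda(x')|\geq\xi|X|$, and \emph{thin} if $|\Lambda(x)\cap\Lambda(x')|<\zeta|X|$. Let $\mathcal E$ be the event that $v$ is complete and $(v_I,v_{I'})$ is thick for all disjoint $I,I'\in D(v)$.

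By (\ref{s}), the component underlying $D(v)$ has a fractional matching of size more than $2k$. So for any $I,I'\in D(v)$, some $I''\in D(v)$ is disjoint from both. For fixed disjoint $I,I',I''$, the probability that $(v_I,v_{I'})$ is not thick while $v_{I''}\in\Lambda(v_I)\cap\Lambda(v_{I'})$ is at most $\xi$. Hence Claim \ref{linked} gives $\mathbb P(\mathcal E)\geq5/8-s^{3k}\xi=1/2$. So there is a tuple $I_0$ such that $\mathbb P(\mathcal E\mbox{ and }I_0\in D(v))\geq s^{-k}/2$.

For a uniformly random $y\in X$, the expected number of thin pairs in $\Lambda(y)^2$ is at most $\zeta|X|^2$. This number therefore exceeds $\xi^2|X|^2/2$ with probability at most $s^{-k}/4$. Since $v_{I_0}$ is uniform in $X$, we can fix $y\in X$ such that
\begin{align}
&\Lambda(y)^2\mbox{ contains at most }\xi^2|X|^2/2\mbox{ thin pairs, and}\label{y1}\\
&\mathbb P\bigl(\mathcal E\mbox{ and }I_0\in D(v)\bigm|v_{I_0}=y\bigr)\geq s^{-k}/4 .\label{y2}
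\end{align}
By (\ref{y2}), $y$ is an ordered edge. Let $c$ be its color, and put
\[
\widehat F=\{x\in X:(x,y)\mbox{ is thick}\}.
\]
All members of $\widehat F$ are ordered edges of color $c$. Let $F$ be the $k$-graph on $V$ formed by their underlying edges.

\begin{cla}\label{robust}
If $E'$ is any set of at most $\delta N^k$ edges, then $\nu'(F-E')\geq(\alpha_c-\varepsilon_1)N/k$.
\end{cla}

\pf Otherwise $F-E'$ has a fractional cover $w$ with average less than $(\alpha_c-\varepsilon_1)/k$. Condition on $v_{I_0}=y$, and consider the other $s-k$ entries of $v$. They contain an edge of $E'$ with probability at most $s^k\delta=s^{-k}/8$. By Hoeffding's inequality and (\ref{s}), their total weight exceeds $(\alpha_c-\varepsilon_1/2)s/k$ with probability less than $s^{-k}/8$. So there is an outcome in the event of (\ref{y2}) for which neither happens.

For this outcome, $D(v)$ has color $c$, and $v_I\in\widehat F$ for every $I\in D(v)$ disjoint from $I_0$. Thus $h\mapsto w(v_h)$ covers all edges of the underlying component that avoid $I_0$. These edges carry a fractional matching of size at least $\alpha_cs/k-k$. Hence $\alpha_cs/k-k\leq(\alpha_c-\varepsilon_1/2)s/k$, contradicting (\ref{s}). \qed

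Put $L'=4L+3k$.

\begin{cla}\label{reservoir}
There are a constant $\beta>0$ and a set $Z\subseteq V$ with $|Z|\leq2\varepsilon_1N$ such that the following holds. For all disjoint $x,x'\in\widehat F$ and every multiple $r$ of $d_c$, there are at least $\beta N$ $(x,x')$-paths of residue $r$ whose sets of inner vertices are pairwise disjoint, lie in $Z$, and have size at most $L'$.
\end{cla}

\pf Let $\gamma'=\min\{\gamma/2,\ \xi^2\zeta/(12k)\}$, and let $W$ be a set of at most $\gamma'N$ vertices. There are at least $\xi^2|X|^2$ pairs $(x_1,x_3)$ with $x_1\in\Lambda(x)\cap\Lambda(y)$ and $x_3\in\Lambda(x')\cap\Lambda(y)$. By (\ref{y1}), at least $\xi^2|X|^2/2$ of them are not thin. So there are at least $\xi^2\zeta|X|^3/2$ triples $(x_1,x_2,x_3)$ for which consecutive terms of $x,x_1,x_2,x_3,x'$ are linked. At most $(3k\gamma'+O(1/N))|X|^3$ triples repeat a vertex or meet $W\cup x\cup x'$, so we can fix one that does neither. Join consecutive terms by paths of residues $r,0,0,0$, each time avoiding $W$, the five tuples and the earlier paths. This gives an $(x,x')$-path of residue $r$ with between $3k$ and $L'$ inner vertices, none of them in $W$.

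Repeating this greedily, we get at least $\gamma'N/L'$ such paths with disjoint sets of inner vertices. Put each vertex in $Z$ independently with probability $\varepsilon_1$, and let $\beta=\varepsilon_1^{L'}\gamma'/(2L')$. The claim follows from the Chernoff bound and a union bound over $x,x',r$. \qed

Fix an integer $b\geq2(2k+L')$ with $L'/(kb)\leq\beta/2$. A \emph{box} is a product $B_1\times\cdots\times B_k\subseteq\widehat F$ with $|B_1|=\cdots=|B_k|=b$.

\begin{cla}\label{tiling}
There are at least $(\alpha_c-\varepsilon)N/(kb)+1$ vertex-disjoint boxes in $V\setminus Z$.
\end{cla}

\pf Apply Lemma \ref{reg} to $F-Z$ with $\sigma=\min\{\delta/5,\varepsilon_1\}$, and let $m$ be the size of the clusters. Let $F^*$ be the $k$-graph on the $t$ clusters whose edges are the $\sigma$-regular $k$-sets of density at least $2\sigma$. All but at most $5\sigma N^k\leq\delta N^k$ edges of $F-Z$ are transversals of edges of $F^*$. A fractional cover of $F^*$ lifts to a cover of these transversals. So by Claim \ref{robust} and duality,
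\[
m\,\nu'(F^*)\geq(\alpha_c-\varepsilon_1)N/k-|Z|\geq\bigl(\alpha_c-(2k+1)\varepsilon_1\bigr)N/k .
\]

Let $\varphi$ be a maximum fractional matching of $F^*$. For each edge $f$ of $F^*$ in turn, we take $\lfloor(1-\sigma)\varphi(f)m/b\rfloor$ disjoint boxes, each with one side in every cluster of $f$. To see that this is possible, note that every cluster always has at least $\sigma m$ unused vertices. The unused parts of the clusters of $f$ thus have density at least $\sigma$ in $F$. For some ordering of these parts, $\widehat F$ has density at least $\sigma/k!$ in their product, and Lemma \ref{box} supplies the next box. The number of boxes obtained is at least $(\alpha_c-(2k+2)\varepsilon_1)N/(kb)-T^k$, which is enough for large $N$. \qed

Now let $n$ be a multiple of $d_c$ with $n_0\leq n\leq(\alpha_c-\varepsilon)N$. Take $q=\lceil n/(kb)\rceil$ of the boxes from Claim \ref{tiling}, and choose two disjoint ordered edges $x_h,x_h'$ in the $h$th box. For every $2\leq a\leq b$, this box contains an $(x_h,x_h')$-path on $ak$ vertices, obtained by concatenating $a$ disjoint members of the box.

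We have $qL'<\beta N$. So by Claim \ref{reservoir} we can greedily choose an $(x_h',x_{h+1})$-path for each $h\in[q]$, where $x_{q+1}=x_1$, with disjoint sets of inner vertices in $Z$. We give the last path residue $n$ and all the others residue $0$. Let $\ell\leq qL'$ be the total number of their inner vertices. Then $k\mid n-\ell$. Since $b$ and $n$ are at least $2(2k+L')$, we also have $q(2k+L')\leq n$, and so
\[
2kq\leq n-\ell\leq bkq .
\]
We can therefore choose the paths inside the boxes to have $n-\ell$ vertices in total. Together with the connecting paths, they form a copy of $C_n^k$ in color $c$. \qed

\section{Proof of Theorem \ref{main}}

We may assume $\varepsilon\leq1$. Let $\varepsilon'=\varepsilon/6$. Choose $s$ large enough for Lemmas \ref{frac} and \ref{embed} with $\varepsilon'$ in place of $\varepsilon$, and take $\eta$ and $n_0$ from Lemma \ref{embed}. Given $n_1,n_2$ and $G$, put $d_c=\gcd(k,n_c)$ and $\alpha_c=n_c/N+\varepsilon'$. The two coefficients in each term defining $R$ add up to at most $2$, so
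\[
R_{d_1,d_2}(\alpha_1,\alpha_2)\leq\frac{1}{1+\varepsilon}+2\varepsilon'\leq1-\varepsilon' .
\]
In particular $\alpha_1,\alpha_2\in[\varepsilon',1]$, and $(*)$ holds by Lemma \ref{frac}. Since $d_c\mid n_c$ and $n_0\leq n_c=(\alpha_c-\varepsilon')N$ for both values of $c$, Lemma \ref{embed} gives a copy of $C_{n_c}^k$ in color $c$ for some $c$. Taking $G=K_N^k$ and using Observation \ref{lower}, we obtain the asymptotic formula for $r(C_{n_1}^k,C_{n_2}^k)$. \qed

\begin{thebibliography}{99}
\small

\bibitem{ABCM} P. Allen, J. B\"ottcher, O. Cooley and R. Mycroft, Tight cycles and regular slices in dense hypergraphs, \emph{J. Combin. Theory Ser. A} 149 (2017), 30--100.

\bibitem{AFL} N. Alon, P. Frankl and L. Lov\'asz, The chromatic number of Kneser hypergraphs, \emph{Trans. Amer. Math. Soc.} 298 (1986), 359--370.

\bibitem{CSW} C. Chi, S. Sun and Y. Wang, A proof of the Erd\H{o}s matching conjecture for large matchings via sharp tail probability for sums of i.i.d.\ nonnegative random variables, arXiv:2610.16203.

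\bibitem{Ch} F. R. K. Chung, Regularity lemmas for hypergraphs and quasi-randomness, \emph{Random Structures Algorithms} 2 (1991), 241--252.

\bibitem{Er64} P. Erd\H{o}s, On extremal problems of graphs and generalized graphs, \emph{Israel J. Math.} 2 (1964), 183--190.

\bibitem{Er65} P. Erd\H{o}s, A problem on independent $r$-tuples, \emph{Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.} 8 (1965), 93--95.

\bibitem{FS} R. J. Faudree and R. H. Schelp, All Ramsey numbers for cycles in graphs, \emph{Discrete Math.} 8 (1974), 313--329.

\bibitem{FoS} J. Fox and B. Sudakov, Dependent random choice, \emph{Random Structures Algorithms} 38 (2011), 68--99.

\bibitem{GRS} R. L. Graham, B. L. Rothschild and J. H. Spencer, \emph{Ramsey Theory}, second edition, Wiley, 1990.

\bibitem{GKLY} M. Guo, T. Kan, H. Lu and F. Yuan, Ore-degree conditions for hypergraph matchings, arXiv:2610.41787.

\bibitem{GLJ} M. Guo, H. Lu and Y. Jiang, Improved bound on vertex degree version of Erd\H{o}s matching conjecture, arXiv preprint, 2020.

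\bibitem{HLWY} J. Han, H. Lu, B. Wang and F. Yuan, Exact minimum $d$-degree thresholds for hypergraph perfect matchings, preprint, 2026.

\bibitem{HLPRRS} P. E. Haxell, T. \L uczak, Y. Peng, V. R\"odl, A. Ruci\'nski and J. Skokan, The Ramsey number for 3-uniform tight hypergraph cycles, \emph{Combin. Probab. Comput.} 18 (2009), 165--203.

\bibitem{Ho} W. Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{HZ} H. Huang and Y. Zhao, Degree versions of the Erd\H{o}s--Ko--Rado theorem and Erd\H{o}s hypergraph matching conjecture, \emph{J. Combin. Theory Ser. A} 150 (2017), 233--247.

\bibitem{La} R. Lang, Tiling dense hypergraphs, arXiv preprint, 2023.

\bibitem{LS} R. Lang and N. Sanhueza-Matamala, Minimum degree conditions for tight Hamilton cycles, \emph{J. London Math. Soc.} 105 (2022), 2249--2323.

\bibitem{LSV} R. Lang, M. Schacht and J. Volec, Tight Hamiltonicity from dense links of triples, arXiv:2403.14518.

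\bibitem{LWZZ} H. Lin, G. Wang, J. Zhang and W. Zhou, Large tight components and Dirac thresholds for tight Hamilton cycles, arXiv:2610.38560.

\bibitem{LP} A. Lo and V. Pfenninger, The Ramsey number for 4-uniform tight cycles, arXiv preprint, 2021.

\bibitem{Lu} T. \L uczak, $R(C_n,C_n,C_n)\leq(4+o(1))n$, \emph{J. Combin. Theory Ser. B} 75 (1999), 174--187.

\bibitem{Pf} V. Pfenninger, On $k$-uniform tight cycles: the Ramsey number for $C_{kn}^{(k)}$ and an approximate Lehel's conjecture, arXiv preprint, 2024.

\bibitem{RRS} V. R\"odl, A. Ruci\'nski and E. Szemer\'edi, A Dirac-type theorem for 3-uniform hypergraphs, \emph{Combin. Probab. Comput.} 15 (2006), 229--251.

\bibitem{Ro} V. Rosta, On a Ramsey-type problem of J. A. Bondy and P. Erd\H{o}s, I and II, \emph{J. Combin. Theory Ser. B} 15 (1973), 94--120.

\bibitem{Sa} M. Sankar, The Tur\'an density of 4-uniform tight cycles, arXiv preprint, 2024.

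\bibitem{ST} P. D. Seymour and R. Thomas, Graph searching and a min-max theorem for tree-width, \emph{J. Combin. Theory Ser. B} 58 (1993), 22--33.

\end{thebibliography}

\end{document}
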